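\documentclass[a4paper]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\an}{\mathrm{an}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ov}{\overline}
\newcommand{\metr}{\|\cdot\|}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\title[Semipositive metrics on abelian schemes]{Semipositive metrics and nef adelic line bundles on abelian schemes}
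\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G40; Secondary 14G22, 14K10, 32P05.}
\keywords{Semipositive metrics, adelic line bundles, abelian schemes, Berkovich spaces, b-divisors.}

\begin{document}

\begin{abstract}
We show that semipositivity in the sense of Zhang is not a local property of continuous non-archimedean metrics, and that a nef adelic line bundle in the sense of Yuan and Zhang need not be strongly nef. In both cases the example is a symmetric relatively ample line bundle on an abelian scheme, with its canonical metric. Over a projective curve, and over any smooth projective base in characteristic zero, we determine exactly when this metric is semipositive: the non-constant part of the family must have good reduction at every point. Otherwise the line bundle has no semipositive metric at all. We also prove that the invariant adelic line bundle on the universal abelian variety of relative dimension $g$ is strongly nef only for $g=1$.
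\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Semipositive metrics over non-archimedean fields go back to the work of Zhang \cite{Zha95} on small points. A continuous metric on a line bundle over a projective variety is called semipositive if it is a uniform limit of metrics defined by nef models. This is the class of metrics for which Chambert-Loir \cite{CL06} constructed Monge--Amp\`ere measures, and it underlies the pluripotential theory of Boucksom, Favre and Jonsson \cite{BFJ16}.

The definition is global, whereas plurisubharmonicity over the complex numbers is a local condition. Local theories have been developed by Thuillier \cite{Thu05} for curves and by Chambert-Loir and Ducros \cite{CLD} in any dimension; see also \cite{Wu26}. For model metrics, semipositivity can be checked locally on the Berkovich space, by the work of Gubler with K\"unnemann \cite{GK19} and with Martin \cite{GM19}. This leaves the question of whether a continuous metric that can be approximated locally by semipositive metrics can also be approximated globally.

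A related question arises in the theory of adelic line bundles on quasi-projective varieties of Yuan and Zhang \cite{YZ26}. There, a limit of nef models is called \emph{strongly nef}, and an adelic line bundle $\widetilde L$ is called \emph{nef} if there is a strongly nef $\widetilde M$ such that $a\widetilde L+\widetilde M$ is strongly nef for every integer $a\ge1$. The main example of the theory is the invariant adelic line bundle of a family of polarized dynamical systems. It is shown in \cite[Theorem~6.1.1]{YZ26} that this bundle is always nef, and that it is strongly nef if the base has an affine model. It is natural to ask whether the last hypothesis can be dropped, and whether the two notions differ at all. We know of no example in the literature that separates them.

In this paper we show that semipositivity is not local and that the two notions of nefness are different. Let $K$ be an algebraically closed field, complete for a non-trivial non-archimedean absolute value. We call a metric \emph{locally semipositive} if its local weights are locally uniform limits of functions $\frac1m\max_i\log|f_i|$, with the $f_i$ analytic and without common zeros (Definition~\ref{def:local}). Our first result is the following (Theorem~\ref{thm:nonlocal}).

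\begin{theointro}\label{intro:local}
There exist a smooth projective threefold $X$ over $K$ and a line bundle $L$ on $X$ that has a locally semipositive continuous metric but has no semipositive metric.
\end{theointro}

The line bundle $L$ is nef, and in dimension four it can also be taken big. It is not ample, and our results say nothing about the locality question for ample line bundles.

The threefold is the total space of a family of abelian surfaces. More generally, let $\pi\colon A\to S$ be an abelian scheme and let $L$ be a symmetric $\pi$-ample line bundle on $A$, rigidified along the zero section. If $S$ is projective over $K$, then $L$ has a canonical metric, which is always locally semipositive. Theorem~\ref{intro:local} is a consequence of the following criterion (Theorem~\ref{thm:criterion}).

\begin{theointro}\label{intro:criterion}
Let $S$ be a smooth projective variety over $K$. Assume that $S$ is a curve or that $K$ has characteristic zero. The following conditions are equivalent.
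\begin{enumerate}
\item The line bundle $L$ has a semipositive metric.
\item The canonical metric of $L$ is semipositive.
\item Over some connected finite \'etale cover $S'$ of $S$, the scheme $A$ is isogenous to a product $C\times A_1$, where $C$ is an abelian variety over $K$ and $A_1\to S'$ is an abelian scheme whose fibers over $S'(K)$ all have good reduction.
\end{enumerate}
\end{theointro}

In particular, $L$ has no semipositive metric as soon as one fiber has good reduction and another one does not.

We turn to adelic line bundles, and write $\widetilde L$ for the invariant adelic extension of $L$. The second question is answered as follows (Corollaries~\ref{cor:universal} and \ref{cor:number}).

\begin{theointro}\label{intro:adelic}
In each of the following cases $\widetilde L$ is nef but not strongly nef.
\begin{enumerate}
\item $A\to S$ is the universal principally polarized abelian scheme of relative dimension $g\ge2$ with level $N\ge3$ structure, either over an algebraically closed field in which $N$ is invertible or, in the arithmetic setting, over $\Q(\zeta_N)$.
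\item $A\to S$ is a suitable family of abelian surfaces over a smooth projective curve over a number field.
\end{enumerate}
\end{theointro}

The second case shows that the two notions already differ on projective varieties over number fields. The first follows from a criterion valid for every smooth base with a boundary of codimension at least two (Theorem~\ref{thm:small}). It should be compared with the results of \cite{BKK16} and \cite{BBHJ24}, according to which the b-divisor attached to the invariant metric on the line bundle of Jacobi or Siegel--Jacobi forms is not Cartier. That property alone does not prevent strong nefness, as the case $g=1$ shows. What we prove is that for $g\ge2$ no nef Cartier b-divisor extends $L$.

The proofs rest on a comparison between an arbitrary semipositive model metric on $L$ and the canonical metric. Let $\varphi$ be the logarithm of their quotient. Since $L$ is torsion on each torsion multisection, $\varphi$ is constant there, so its values on the torsion points of a fiber are invariant under monodromy. On the skeleton of a degenerate fiber, $\varphi$ is the sum of a definite quadratic form and a piecewise affine function. Almost all torsion points lie close to the skeleton. We deduce that the $\ell$-adic monodromy group acts by isometries on a real torus, hence through a finite quotient, and the Lang--N\'eron theorem then produces a constant part.

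Comparing small points with the skeleton is an idea of Gubler \cite{Gub07,Gub10}, and Proposition~\ref{prop:concentration} below is an elementary relative of his tropical equidistribution theorem. Over the complex numbers, nef classes without smooth semipositive representatives were found by Demailly, Peternell and Schneider \cite{DPS94}, and examples with continuous potentials were given by Filip and Tosatti \cite{FT18}. The phenomenon studied here is different, because at an archimedean place the canonical metric of $L$ is smooth and semipositive.

Section~\ref{sec:metrics} recalls the notions of semipositivity and establishes the positivity properties that the canonical metric always has. Section~\ref{sec:skeleton} deals with a single abelian variety and studies the symmetries of a model metric on its torsion points. Section~\ref{sec:families} contains the proof of Theorem~\ref{intro:criterion}. Theorems~\ref{intro:local} and \ref{intro:adelic} are proved in Section~\ref{sec:applications}.

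\section{Semipositive metrics}\label{sec:metrics}

Here we fix the terminology on metrics and introduce the canonical metric on an abelian scheme. In the whole paper $K$ is an algebraically closed field, complete for a non-trivial non-archimedean absolute value, and $K^\circ$ is its valuation ring. Varieties are integral. Tensor products of line bundles are written additively, and rational coefficients are allowed.

\subsection{Global and local semipositivity}

Let $X$ be a projective variety over $K$, with Berkovich space $X^{\an}$, and let $L$ be a line bundle on $X$. All metrics are continuous, and $\ov L$ denotes $L$ together with a metric.

\begin{Def}
A \emph{model metric} on $L$ is the metric induced by a flat proper $K^\circ$-model $\mathcal X$ of $X$ and a line bundle $\mathcal L$ on $\mathcal X$ that extends $mL$ for some $m\ge1$. It is \emph{semipositive} if $\mathcal L$ is nef on the special fiber. An arbitrary metric on $L$ is \emph{semipositive} if it is a uniform limit of semipositive model metrics on $L$.
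\end{Def}

In particular, if $L$ has a semipositive metric, then it has a semipositive model metric. Semipositivity is preserved by pull-backs, sums, positive rational multiples and uniform limits. We refer to \cite{Zha95,GM19} for these facts.

The \emph{weight} of a metric with respect to a local frame $e$ is the function $-\log\|e\|$.

\begin{exa}\label{exa:FS}
Sections $s_0,\dots,s_k$ that generate $mL$ define a metric on $L$ with weights $\frac1m\max_i\log|s_i/e^m|$. We call it a \emph{Fubini--Study metric}. It is a semipositive model metric. Fubini--Study metrics are stable under pull-backs, sums and positive rational multiples. Since every model of $X$ is dominated by a projective one, every line bundle with a model metric is a difference of two line bundles with Fubini--Study metrics.
\end{exa}

\begin{Def}\label{def:local}
A metric on $L$ is \emph{locally semipositive} if every point of $X^{\an}$ has an open neighborhood $U$ with a frame of $L$ whose weight is a uniform limit on $U$ of functions
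\begin{equation}\label{eq:local}
\frac1m\max_{0\le i\le k}\log|f_i|,
\end{equation}
where $m\ge1$ and $f_0,\dots,f_k$ are analytic functions on $U$ without common zeros.
\end{Def}

The functions \eqref{eq:local} are the most basic examples of plurisubharmonic functions. Theorem~\ref{intro:local} therefore applies to any local notion of semipositivity that includes them and is stable under uniform limits.

The next two lemmas are standard.

\begin{lemma}\label{lem:constant}
For a semipositive model metric on $\mathcal O_X$, the function $\|1\|$ is constant on $X(K)$.
\end{lemma}
\begin{proof}
Any two points lie on an irreducible curve, so we may assume that $X$ is a smooth curve and that the metric is defined by a line bundle $\mathcal L$ on a strictly semistable model. The degrees of $\mathcal L$ on the components of the special fiber are non-negative and add up to zero, so they all vanish. By the slope formula, $\log\|1\|$ is the pull-back of a harmonic function on the skeleton of the model (see \cite{Thu05}). The skeleton is a connected finite graph, so this function is constant.
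\end{proof}

\begin{lemma}\label{lem:descent}
Let $u\colon X'\to X$ be a finite flat morphism of projective varieties. If $u^*\ov L$ is semipositive, then so is $\ov L$.
\end{lemma}
\begin{proof}
Let $(\mathcal X',\mathcal L')$ be a nef model of $mu^*L$ whose metric is at uniform distance at most $\varepsilon$ from that of $u^*\ov L$. By flattening \cite[Th\'eor\`eme~5.2.2]{RG71}, after replacing $\mathcal X'$ by a model that dominates it, we may assume that $u$ extends to a finite flat morphism $\mathcal X'\to\mathcal X$. The norm $\mathcal L$ of $\mathcal L'$ is a model of $m\deg(u)L$. Its degree on a curve of the special fiber is the degree of $\mathcal L'$ on the preimage of this curve, so $\mathcal L$ is nef. At a point of $X(K)$, the length of the norm of a section is the product of its lengths at the preimages, counted with multiplicities. Hence $\mathcal L$ defines a metric at distance at most $\varepsilon$ from that of $\ov L$.
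\end{proof}

\subsection{The canonical metric}

Let $S$ be a projective variety over $K$ and let $\pi\colon A\to S$ be a projective abelian scheme. Let $L$ be a symmetric line bundle on $A$, rigidified along the zero section. For each integer $N\geq1$ there is a unique isomorphism
\begin{equation}\label{eq:cube}
[N]^*L\simeq N^2L
\end{equation}
that respects the rigidifications. Starting from any metrized line bundle $\ov L_0$ with underlying bundle $L$, put
\begin{equation}\label{eq:tate}
\ov L_n\coloneqq4^{-n}[2^n]^*\ov L_0.
\end{equation}
By Tate's argument \cite[Section~2]{Zha95}, these metrics converge uniformly to the unique metric for which \eqref{eq:cube} is an isometry when $N=2$.

\begin{Def}
This limit is the \emph{canonical metric} of $L$. From now on it is denoted by $\metr$, and $\ov L$ stands for $(L,\metr)$.
\end{Def}

By uniqueness, \eqref{eq:cube} is an isometry for every $N$, the rigidification is an isometry, and canonical metrics are compatible with sums, homomorphisms and base change. In particular, \eqref{eq:cube} yields a frame $e_N$ of $N^2L$ on the torsion subscheme $A[N]$, and
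\begin{equation}\label{eq:frame}
\|e_N\|=1.
\end{equation}

\begin{prop}\label{prop:positive}
Assume that $L$ is $\pi$-ample, and let $\ov H$ be an ample line bundle on $S$ with a Fubini--Study metric.
\begin{enumerate}
\item For every integer $a\ge1$, the metrized line bundle $a\ov L+\pi^*\ov H$ is semipositive.
\item The canonical metric of $L$ is locally semipositive.
\end{enumerate}
\end{prop}
\begin{proof}
Choose an integer $c\ge1$ such that $L+c\pi^*H$ is ample, and choose $\ov L_0$ such that $\ov L_0+c\pi^*\ov H$ has a Fubini--Study metric. Since $\pi\circ[2^n]=\pi$, we have
\begin{equation}\label{eq:twist}
\ov L_n+4^{-n}c\,\pi^*\ov H=4^{-n}[2^n]^*\bigl(\ov L_0+c\pi^*\ov H\bigr),
\end{equation}
and this metric is again Fubini--Study. For $4^n>ac$, the same is therefore true for $a\ov L_n+\pi^*\ov H$. Letting $n\to\infty$ proves the first statement.

For the second, take a neighborhood $U$ of a given point on which $L$ and $\pi^*H$ have frames, and on which the weight $\chi$ of $\pi^*\ov H$ is bounded. Let $\psi_n$ be the weight of $\ov L_n$. By \eqref{eq:twist}, the function $\psi_n+4^{-n}c\chi$ is of the form \eqref{eq:local}. It converges uniformly on $U$ to the weight of $\ov L$.
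\end{proof}

\begin{rem}\label{rem:nef}
Forgetting the metrics in \eqref{eq:twist}, we recover the fact that a symmetric, rigidified and relatively ample line bundle on an abelian scheme is nef whenever the base is a projective scheme over a field. Taking $S$ to be a point in Proposition~\ref{prop:positive}, we recover the semipositivity of the canonical metric of a symmetric ample line bundle on an abelian variety.
\end{rem}

\section{Torsion points and the skeleton}\label{sec:skeleton}

In this section $B$ is an abelian variety of dimension $g$ over $K$, $L$ is a symmetric rigidified ample line bundle on $B$, and $\ell$ is a prime that is invertible in $K^\circ$. We write
\[
P\coloneqq B[\ell^\infty](K),\qquad P_n\coloneqq B[\ell^n](K).
\]
Our goal is Theorem~\ref{thm:symmetry}. It says that the automorphisms of the abstract group $P$ that preserve a model metric on $L$ also preserve, up to finite index, the tropicalization of the torsion points.

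\subsection{Uniformization}

We recall the facts that we need from the uniformization theory of Raynaud and Bosch--L\"utkebohmert. References are \cite{BL91}, \cite[Section~6.5]{Ber90} and \cite[Section~4]{Gub10}.

There is an extension
\[
1\longrightarrow\mathbb G_m^r\longrightarrow E\overset{q}{\longrightarrow}B_0\longrightarrow0
\]
of an abelian variety $B_0$ with good reduction by a torus, together with a homomorphism $p\colon E^{\an}\to B^{\an}$ that is a topological covering. The integer $r$ is the \emph{toric rank} of $B$. It is invariant under isogenies, and it vanishes if and only if $B$ has good reduction. The valuations of the torus coordinates define a continuous map $\trop\colon E^{\an}\to\R^r$, which sends $\ker p$ isomorphically onto a lattice $\Lambda$. It induces a map
\[
\trop\colon B^{\an}\longrightarrow\Sigma\coloneqq\R^r/\Lambda,
\]
which is a homomorphism on $B(K)$. It has a canonical continuous section $\sigma\colon\Sigma\to B^{\an}$, whose image is the \emph{skeleton}. These constructions commute with extensions of $K$, and they have the following properties.

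\begin{enumerate}
\item[(U1)] The fiber $E^0=\trop^{-1}(0)$ is the generic fiber of a smooth formal group scheme, whose special fiber is a semi-abelian variety $G$ of dimension $g$. A unique point $\xi\in E^0$ reduces to the generic point of $G$. For $z\in B(K)$ we have $z+\xi=\sigma(\trop z)$.
\item[(U2)] The map $\trop\colon P_n\to\Sigma[\ell^n]$ is surjective. Its kernel $D_n$ reduces bijectively onto $G[\ell^n]$.
\item[(U3)] The bundle $p^*L$ is isomorphic to the pull-back of a line bundle on the good model of $B_0$. If $e$ is the pull-back of a formal local frame of that bundle, then $-\log\|e\|=Q\circ\trop$. Here $Q$ is a polynomial of degree at most two on $\R^r$ with positive definite Hessian.
\end{enumerate}

\begin{lemma}\label{lem:hessian}
Let $\metr'$ be a model metric on $L$. Put $\varphi=\log(\metr'/\metr)$, and view $f=\varphi\circ\sigma$ as a continuous periodic function on $\R^r$. Then $f-Q$ is piecewise affine. In particular, on a dense open subset of $\R^r$, the function $f$ is smooth and has the same Hessian as $Q$.
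\end{lemma}
\begin{proof}
Choose a non-empty formal affine open subset of the good model of $B_0$ over which both the torus bundle $E$ and the line bundle of (U3) are trivial. Its preimage $W$ in $E^{\an}$ contains the lift of the skeleton. An analytic function on $W$ has a Laurent expansion $h=\sum_{\nu\in\Z^r}h_\nu t^\nu$. Its absolute value at the point of the skeleton with coordinate $u\in\R^r$ is $\max_\nu|h_\nu|_{\sup}\exp(-\langle\nu,u\rangle)$. Only finitely many terms are relevant for $u$ in a bounded set. Thus, if $h\ne0$, then $\log|h|$ is piecewise affine on the skeleton. By Example~\ref{exa:FS}, the same holds for $\log\|e\|'$. By (U3), this function is $f-Q$.
\end{proof}

\subsection{Concentration of torsion points}

We now show that, for the purpose of evaluating a continuous function, almost every torsion point may be replaced by its projection to the skeleton. For abelian varieties over global fields, statements of this kind follow from the equidistribution of small points; see \cite{Gub07}. We need the result over an arbitrary $K$, so we give a direct proof.

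\begin{lemma}\label{lem:density}
Let $G'$ be a semi-abelian variety of dimension $g$ over an algebraically closed field in which $\ell$ is invertible, and let $Y\subsetneq G'$ be a closed subset. Then
\[
\lim_{n\to\infty}\frac{\#(Y\cap G'[\ell^n])}{\#G'[\ell^n]}=0.
\]
\end{lemma}
\begin{proof}
The group $G'[\ell^\infty]$ is Zariski dense. Hence, given finitely many subvarieties of $G'$, there is $t\in G'[\ell^\infty]$ such that $Y+t$ contains none of them. For any $m\ge1$ we can therefore choose successively $t_1,\dots,t_m\in G'[\ell^\infty]$ such that any $j$ of the sets $Y+t_i$ meet in codimension at least $j$. Then every point lies in at most $g$ of these sets. For $n$ large, all the $t_i$ belong to $G'[\ell^n]$, and we obtain
\[
m\cdot\#(Y\cap G'[\ell^n])\le g\cdot\#G'[\ell^n].
\]
Since $m$ is arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{prop:concentration}
Let $\varphi$ be a continuous function on $B^{\an}$, let $\varepsilon>0$, and put
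\[
Z_\varepsilon\coloneqq\bigl\{z\in B^{\an}\;\big|\;|\varphi(z)-\varphi(\sigma(\trop z))|\ge\varepsilon\bigr\}.
\]
Then $\#(P_n\cap Z_\varepsilon)/\#P_n$ tends to zero as $n\to\infty$.
\end{prop}
\begin{proof}
The set $Z_\varepsilon$ is closed. Consider the Borel functions
\[
a_k(z)\coloneqq\frac{\#\{h\in D_k\mid z+h\in Z_\varepsilon\}}{\#D_k},\qquad z\in B^{\an}.
\]
We first show that $a_k(z)\to0$ for every $z$. After an extension of $K$, which does not change $D_k$, we may assume that $z\in B(K)$. By (U1), the set
\[
Z'\coloneqq\{h\in E^0\mid z+h\in Z_\varepsilon\}
\]
is closed in the compact space $E^0$ and does not contain $\xi$. The preimages under reduction of the non-empty Zariski open subsets of $G$ form a filtered family of compact sets with intersection $\{\xi\}$. One of them is therefore disjoint from $Z'$. In other words, $Z'$ reduces into a proper closed subset of $G$. By (U2) and Lemma~\ref{lem:density}, we get $a_k(z)\to0$.

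Let $\mu_n$ be the uniform probability measure on $P_n$. Suppose that $\mu_n(Z_\varepsilon)\ge c>0$ along a subsequence, and let $\mu$ be a weak cluster point of this subsequence in the space of Radon probability measures on $B^{\an}$. Since $Z_\varepsilon$ is closed, $\mu(Z_\varepsilon)\ge c$. On the other hand, $\mu_n$ is invariant under $D_k$ for $n\ge k$, so $\mu$ is invariant under every $D_k$. Thus
\[
\mu(Z_\varepsilon)=\int a_k\,d\mu\qquad\text{for all }k.
\]
The right hand side tends to zero by dominated convergence, which is a contradiction.
\end{proof}

\subsection{Symmetries of a model metric}

\begin{theorem}\label{thm:symmetry}
Let $\metr'$ be a model metric on $L$ and put $\varphi=\log(\metr'/\metr)$. Let $\Gamma$ be a group acting on $P$ by group automorphisms, in such a way that
\[
\varphi(\gamma x)=\varphi(x)\qquad\text{for all }\gamma\in\Gamma,\ x\in P.
\]
Then the subgroup
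\[
\Gamma_0\coloneqq\{\gamma\in\Gamma\mid\trop(\gamma x)=\trop(x)\text{ for all }x\in P\}
\]
has finite index in $\Gamma$.
\end{theorem}
\begin{proof}
Put $f=\varphi\circ\sigma$. We proceed in three steps.

\emph{Step 1. We have $f(\trop\gamma x)=f(\trop x)$ for all $\gamma\in\Gamma$ and $x\in P$.}

Fix $\gamma$, $x$ and $\varepsilon>0$. Choose a neighborhood $U$ of $0$ in $\Sigma$ such that $|f(a+u)-f(a)|<\varepsilon$ for all $a\in\Sigma$ and $u\in U$. Cover $\Sigma\times\Sigma$ by finitely many sets $W_1,\dots,W_m$ with $W_i-W_i\subseteq U\times U$. The map $y\mapsto(\trop y,\trop\gamma y)$ is a homomorphism on $P_n$, and it sends at least $\#P_n/m$ elements into one of the $W_i$. Subtracting one of these elements from all of them, we find that the set
\[
Y_n\coloneqq\{y\in P_n\mid\trop y\in U,\ \trop\gamma y\in U\}
\]
has at least $\#P_n/m$ elements.

For $n$ large we have $x\in P_n$, so the maps $y\mapsto x+y$ and $y\mapsto\gamma(x+y)$ are permutations of $P_n$. As $m$ does not depend on $n$, Proposition~\ref{prop:concentration} shows that for $n$ large there is $y\in Y_n$ such that neither $x+y$ nor $\gamma(x+y)$ lies in $Z_\varepsilon$. For such a point,
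\[
|f(\trop x)-\varphi(x+y)|<2\varepsilon,\qquad
|f(\trop\gamma x)-\varphi(\gamma(x+y))|<2\varepsilon.
\]
The two values of $\varphi$ agree by hypothesis, and $\varepsilon$ is arbitrary. This proves the claim.

\emph{Step 2. The group $\Gamma$ acts on a real torus isogenous to $\Sigma$.}

Let
\[
\Phi\coloneqq\{a\in\Sigma\mid f(a+b)=f(b)\text{ for all }b\in\Sigma\}.
\]
This is a closed subgroup of $\Sigma$. If it had positive dimension, $f$ would be constant along a family of parallel lines covering $\R^r$, which contradicts Lemma~\ref{lem:hessian}. Hence $\Phi$ is finite, and $\Sigma'\coloneqq\Sigma/\Phi$ is of the form $\R^r/\Lambda'$ for a lattice $\Lambda'$. Let $t\colon P\to\Sigma'$ be the map induced by $\trop$.

For $\gamma\in\Gamma$, let $R_\gamma\subseteq\Sigma\times\Sigma$ be the closure of the subgroup $\{(\trop x,\trop\gamma x)\mid x\in P\}$. By (U2), $\trop(P)$ is dense in $\Sigma$, so both projections $R_\gamma\to\Sigma$ are surjective. By Step~1, we have $f(a)=f(b)$ for every $(a,b)\in R_\gamma$.

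Let $(a,b)\in R_\gamma$ with $a\in\Phi$. Given $b'\in\Sigma$, choose $a'$ with $(a',b')\in R_\gamma$. Then
\[
f(b+b')=f(a+a')=f(a')=f(b'),
\]
so $b\in\Phi$. By symmetry, $b\in\Phi$ implies $a\in\Phi$. The image of $R_\gamma$ in $\Sigma'\times\Sigma'$ is therefore the graph of an automorphism $\rho(\gamma)$ of $\Sigma'$. It is continuous because its graph is compact. It preserves $f$ and satisfies
\begin{equation}\label{eq:rho}
\rho(\gamma)(t(x))=t(\gamma x),\qquad x\in P.
\end{equation}
Since $t(P)$ is dense, \eqref{eq:rho} shows that $\rho$ is a group homomorphism.

\emph{Step 3. Finiteness.}

Each $\rho(\gamma)$ is induced by a linear automorphism of $\R^r$ that preserves $\Lambda'$ and $f$. By Lemma~\ref{lem:hessian}, it preserves the Hessian of $Q$, which is positive definite. A Euclidean lattice has finitely many isometries, so $\ker\rho$ has finite index in $\Gamma$.

If $\gamma\in\ker\rho$, then by \eqref{eq:rho} the homomorphism $x\mapsto\trop(\gamma x-x)$ maps the divisible group $P$ to the finite group $\Phi$. It is therefore zero. Thus $\ker\rho\subseteq\Gamma_0$, and the theorem is proved.
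\end{proof}

\begin{cor}\label{cor:constant}
If some model metric on $L$ agrees with the canonical metric at all points of $P$, then $B$ has good reduction.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:symmetry} to $\Gamma=\Z_\ell^\times$. We find a scalar different from $1$ that acts trivially on $\trop(P)\simeq(\Q_\ell/\Z_\ell)^r$. Hence $r=0$.
\end{proof}

\section{Abelian schemes over a projective base}\label{sec:families}

The purpose of this section is to prove Theorem~\ref{intro:criterion}. We fix a smooth projective variety $S$ over $K$, an abelian scheme $\pi\colon A\to S$, and a symmetric rigidified $\pi$-ample line bundle $L$ on $A$. By a \emph{cover} we mean a connected finite \'etale cover. We write $\lambda\colon A\to A^\vee$ for the polarization defined by $L$ and $\mathcal P$ for the Poincar\'e bundle. Then
\begin{equation}\label{eq:poincare}
2L\simeq(\id,\lambda)^*\mathcal P.
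\end{equation}

\subsection{Semipositive metrics and monodromy}

Let $V$ be an abelian variety over the function field $F$ of a $K$-variety. Recall that the \emph{trace} of $V$ is the universal abelian variety $C$ over $K$ endowed with a homomorphism $C_F\to V$. This homomorphism has finite kernel. The dimension of the trace is invariant under isogenies and additive in products. The Lang--N\'eron theorem states that the quotient of $V(F)$ by the image of $C(K)$ is finitely generated. See \cite{Con06} for all of this.

\begin{prop}\label{prop:trace}
Assume that $L$ has a semipositive metric and that $A_s$ has bad reduction for some $s\in S(K)$. Then there is a cover $S_0\to S$ such that the generic fiber of $A_{S_0}$ has non-zero trace.
\end{prop}
\begin{proof}
Choose a semipositive model metric $\metr'$ on $L$ and put $\varphi=\log(\metr'/\metr)$. Let $\ell$ be a prime invertible in $K^\circ$, let $N=\ell^n$, and let $T$ be a connected component of $A[N]$. Then $T$ is a cover of $S$, so it is a smooth projective variety. The frame $e_N$ trivializes $N^2L$ on $T$. By \eqref{eq:frame}, we have $N^2\varphi=\log\|e_N\|'$ on $T$. By Lemma~\ref{lem:constant}, $\varphi$ is constant on $T(K)$.

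We use the notation of Section~\ref{sec:skeleton} for $B=A_s$. The \'etale fundamental group $\Gamma=\pi_1(S,s)$ acts continuously on $P$ by group automorphisms. Its orbits in $P_n$ are the fibers over $s$ of the components of $A[\ell^n]$. Hence $\Gamma$ preserves $\varphi|_P$. By Theorem~\ref{thm:symmetry}, the subgroup $\Gamma_0$ has finite index. It is closed, hence open, and it corresponds to a cover $S_0\to S$.

Since $r\ge1$, property (U2) gives for every $n$ a $\Gamma_0$-invariant surjection $P_n\to\Z/\ell^n\Z$. As $K$ contains all roots of unity, the Weil pairing turns it into a section of $A^\vee$ over $S_0$ of order $\ell^n$. Thus $A^\vee(K(S_0))$ has infinite torsion and is not finitely generated. By the Lang--N\'eron theorem, the generic fiber of $A^\vee_{S_0}$ has non-zero trace. The same holds for $A_{S_0}$, which is isogenous to it.
\end{proof}

\subsection{Families with good reduction}

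For $N\ge3$, we denote by $\mathcal M$ the fine moduli scheme of abelian schemes with a level $N$ structure and a polarization, the relative dimension and the degree being those of the family under consideration. It is quasi-projective over $\Z[1/N]$ by \cite[Chapter~7]{MFK}.

\begin{prop}\label{prop:good}
If $A_s$ has good reduction for every $s\in S(K)$, then the canonical metric of $L$ is semipositive.
\end{prop}
\begin{proof}
Choose $N\ge3$ invertible in $K^\circ$. By Lemma~\ref{lem:descent}, we may pass to a cover and assume that $A$ has a level $N$ structure. Let $\ov{\mathcal M}$ be a projective $K^\circ$-scheme that contains $\mathcal M_{K^\circ}$ as an open subscheme. By taking the closure of a graph, we find a flat projective model $\mathcal S$ of $S$ such that the classifying map extends to $\mathcal S\to\ov{\mathcal M}$.

Every closed point of the special fiber of $\mathcal S$ is the reduction of some $s\in S(K)$. The abelian variety $A_s$ extends over $K^\circ$, together with its polarization and its level structure. Hence the reduction of $s$ is mapped into $\mathcal M_{K^\circ}$. It follows that all of $\mathcal S$ is mapped into $\mathcal M_{K^\circ}$, so $(A,\lambda)$ extends to a polarized abelian scheme over $\mathcal S$.

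By \eqref{eq:poincare}, the bundle $2L$ extends to a symmetric, rigidified and relatively ample line bundle $\mathcal L$ on this abelian scheme. Since $[2]^*\mathcal L\simeq4\mathcal L$, it induces the canonical metric. It is nef on the special fiber by Remark~\ref{rem:nef}.
\end{proof}

\subsection{The criterion}

Assume now that $S$ is a curve or that $K$ has characteristic zero. Then every abelian subvariety of the generic fiber of $A$ extends to an abelian scheme over $S$. Indeed, its Tate module is unramified, so one can apply \cite[Theorem~1]{ST68} in the first case and \cite[Section~4]{Gro66} in the second. Moreover, homomorphisms between the generic fibers of abelian schemes over a normal base extend \cite[Proposition~I.2.7]{FC90}, and isogenies extend to isogenies. The same remarks apply over any cover of $S$.

\begin{theorem}\label{thm:criterion}
Under this assumption, the following conditions are equivalent.
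\begin{enumerate}
\item\label{it:some} The line bundle $L$ has a semipositive metric.
\item\label{it:can} The canonical metric of $L$ is semipositive.
\item\label{it:split} There are a cover $S'\to S$, an abelian variety $C$ over $K$, an abelian scheme $A_1\to S'$ whose fibers over $S'(K)$ all have good reduction, and an isogeny $C\times A_1\to A_{S'}$ over $S'$.
\end{enumerate}
\end{theorem}
\begin{proof}
It is clear that \eqref{it:can} implies \eqref{it:some}.

Assume \eqref{it:some}. Choose a cover $S'$ for which the trace $C$ of the generic fiber of $A_{S'}$ has the largest possible dimension. By Poincar\'e reducibility and the remarks above, there are an abelian scheme $A_1\to S'$ and an isogeny $C\times A_1\to A_{S'}$. By maximality, the generic fiber of $A_1$ has trace zero over every cover of $S'$. The pull-back of $L$ to $A_1$ is symmetric, rigidified and relatively ample, and it has a semipositive metric. By Proposition~\ref{prop:trace}, all fibers of $A_1$ over $S'(K)$ have good reduction. This gives \eqref{it:split}.

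Assume \eqref{it:split}. On the generic fiber, the orthogonal complement of the image of $C$ with respect to $\lambda$ is isogenous to $A_1$. We may thus replace $A_1$ by the abelian scheme that extends this complement. The pull-back of $\lambda$ to $C\times A_1$ is then a product of two polarizations, and the one on $C\times S'$ is constant by rigidity. Let $u\colon C\times A_1\to A$ be the composite map, which is finite and flat. By \eqref{eq:poincare},
\[
2u^*\ov L\simeq\mathrm{pr}_1^*\ov L_C+\mathrm{pr}_2^*\ov L_{A_1},
\]
where $L_C$ is ample on $C$, $L_{A_1}$ is relatively ample on $A_1$, both are symmetric and rigidified, and all metrics are canonical. The first summand is semipositive by Remark~\ref{rem:nef}, and the second by Proposition~\ref{prop:good}. Lemma~\ref{lem:descent} now gives \eqref{it:can}.
\end{proof}

\begin{cor}\label{cor:rank}
Under the same assumption, if $L$ has a semipositive metric, then the toric rank of $A_s$ does not depend on $s\in S(K)$.
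\end{cor}
\begin{proof}
By condition \eqref{it:split}, it is equal to the toric rank of $C$.
\end{proof}

\section{Applications}\label{sec:applications}

We now answer the two questions of the introduction. The examples come from the moduli space of principally polarized abelian varieties of dimension $g$ with level $N\ge3$ structure. Over an algebraically closed field in which $N$ is invertible, we denote by $\mathcal A_{g,N}$ one of its connected components. It is a smooth variety, and every principally polarized abelian variety of dimension $g$ over the field occurs as a fiber of its universal family. Its minimal compactification is a normal projective variety whose boundary has codimension $g$. See \cite[Chapters~IV and V]{FC90}. The right hand side of \eqref{eq:poincare} provides a symmetric, rigidified and relatively ample line bundle on the universal family.

\subsection{Semipositivity is not a local property}

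\begin{lemma}\label{lem:curve}
Let $K_0\subseteq K$ be an algebraically closed subfield on which the absolute value is non-trivial. There are a smooth projective curve $S$ over $K_0$, a principally polarized abelian scheme $A\to S$ of relative dimension two, and points $s_0,s_1\in S(K_0)$, such that over $K$ the fiber $A_{s_0}$ has good reduction and the fiber $A_{s_1}$ has bad reduction.
\end{lemma}
\begin{proof}
Choose elliptic curves $E_0$ and $E_1$ over $K_0$ with $|j(E_0)|\le1<|j(E_1)|$. Let $x_i\in\mathcal A_{2,N}(K_0)$ be a point corresponding to $E_i\times E_i$. Blow up $x_0$ and $x_1$ in the minimal compactification, and intersect two general very ample divisors. By Bertini's theorem the result is an irreducible curve. It meets both exceptional divisors, and it avoids the boundary, which has codimension two. Its image is a complete curve in $\mathcal A_{2,N}$ through $x_0$ and $x_1$. We take $S$ to be the normalization of this image and $A$ to be the pull-back of the universal family.
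\end{proof}

\begin{theorem}\label{thm:nonlocal}
Let $\pi\colon A\to S$ be the base change to $K$ of a family as in Lemma~\ref{lem:curve}, and let $L$ be a symmetric rigidified $\pi$-ample line bundle on the smooth projective threefold $A$.
\begin{enumerate}
\item The canonical metric of $L$ is locally semipositive.
\item There is a semipositive $\ov M$ such that $a\ov L+\ov M$ is semipositive for all $a\ge1$.
\item No metric on $L$ is semipositive.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two statements are Proposition~\ref{prop:positive}. The third follows from Corollary~\ref{cor:rank}.
\end{proof}

\begin{rem}
Taking $K_0=\ov\Q\subseteq\CC_p$, we obtain an example defined over a number field, hence over a finite extension of $\Q_p$. It has no semipositive metric over that field either, because nef models remain nef after base change.
\end{rem}

\begin{exa}
Bigness does not restore locality. In the situation of Theorem~\ref{thm:nonlocal}, let $\ov H$ be an ample line bundle on $A$ with a Fubini--Study metric, and let $X=\mathbb P(L\oplus H)$ be the bundle of one-dimensional quotients. Since $L$ is nef and $H$ is ample, $\mathcal O_X(1)$ is nef and big. Local frames of $L$ and $H$, with weights $\psi_L$ and $\psi_H$, give local sections $z_0$ and $z_1$ that generate $\mathcal O_X(1)$. The functions
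\[
\max\bigl(\psi_L+\log|z_0/e|,\ \psi_H+\log|z_1/e|\bigr),
\]
where $e$ is a local frame of $\mathcal O_X(1)$, are the weights of a locally semipositive metric. But $\mathcal O_X(1)$ restricts to $L$ on a section of $X\to A$, so it has no semipositive metric.
\end{exa}

\subsection{Nef and strongly nef adelic line bundles}

We recall the definitions from \cite[Chapter~2]{YZ26}. Let $U$ be a quasi-projective variety over a field $k$. An adelic line bundle on $U$ consists of a line bundle $L$ on $U$ and a sequence of \emph{extensions} of $L$. An extension is a projective compactification of $U$ together with a $\Q$-line bundle on it that restricts to $L$. The sequence is required to be Cauchy for the boundary topology: the differences of its terms are bounded by arbitrarily small multiples of a fixed boundary divisor. Over a number field one uses instead projective models over $\Z$ and hermitian $\Q$-line bundles.

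An adelic line bundle is \emph{strongly nef} if it is isomorphic to one given by a sequence of nef extensions. The definition of \emph{nef} was recalled in the introduction.

Let $A\to S$ be an abelian scheme over a quasi-projective variety and let $L$ be symmetric, rigidified and relatively ample. We use the following facts from \cite[Section~6.1]{YZ26}. Starting from any extension of $L$, the procedure \eqref{eq:tate} yields a Cauchy sequence. Its limit $\widetilde L$ does not depend on the initial extension, and it is nef. It is strongly nef if $S$ has an affine model.

\begin{theorem}\label{thm:small}
Let $k$ be an algebraically closed field. Let $S$ be a smooth variety over $k$ that has a normal projective compactification $\ov S$ with boundary of codimension at least two. For $A\to S$ and $L$ as above, the following conditions are equivalent.
\begin{enumerate}
\item\label{it:strong} The adelic line bundle $\widetilde L$ is strongly nef.
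\item\label{it:ext} The line bundle $L$ has a nef extension.
\item\label{it:pot} The generic fiber of $A$ has potentially good reduction at every divisorial valuation of $k(S)$ over $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition \eqref{it:strong} implies \eqref{it:ext} by definition. Conversely, if the initial extension in \eqref{eq:tate} is nef, then so are all the others. Thus \eqref{it:strong} and \eqref{it:ext} are equivalent.

Assume \eqref{it:ext}, and let $(X,\mathcal L)$ be a nef extension of $L$. Fix a prime $\ell$ invertible in $k$. Let $N=\ell^n$ and let $T$ be a connected component of $A[N]$. Let $\ov T$ be the normalization of $\ov S$ in $k(T)$. Then $\ov T\setminus T$ has codimension at least two. Let $T'$ be the normalization of the closure of $T$ in $X\times\ov T$. The birational morphism $T'\to\ov T$ is an isomorphism over $T$.

The frame $e_N$ is a rational section of the pull-back of $N^2\mathcal L$ to $T'$. Its divisor $\Delta$ is a nef $\Q$-Cartier divisor supported on $T'\setminus T$, so it is exceptional over $\ov T$. The negativity lemma (\cite[Lemma~3.39]{KM98}, whose proof by reduction to surfaces is valid in any characteristic) gives $\Delta\le0$. An anti-effective nef divisor on a projective variety is zero. Hence $e_N$ is a frame on all of $T'$, in the sense of $\Q$-line bundles.

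Now let $v$ be a divisorial valuation of $k(S)$. Let $K$ be a complete algebraically closed valued extension of $(k(S),v)$, and put $B=A\times_S\Spec K$. The closure of $B$ in $X\times_k\Spec K^\circ$ is a flat projective model of $B$, and the pull-back of $\mathcal L$ defines a model metric $\metr'$ on $L|_B$. A point $x\in B[N](K)$ is a $K$-point of one of the components $T$, and it extends to a $K^\circ$-point of $T'$. Since $e_N$ is a frame on $T'$, we get $\|e_N(x)\|'=1$. By \eqref{eq:frame}, the metric $\metr'$ agrees with the canonical metric at all torsion points of $\ell$-power order. By Corollary~\ref{cor:constant}, the toric rank of $B$ is zero. This is the toric rank of the semistable reduction of the generic fiber at $v$, so \eqref{it:pot} holds.

Finally, assume \eqref{it:pot}. Choose $N\ge3$ invertible in $k$ and a Galois cover $S'\to S$, with group $\Gamma$, over which $A$ has a level $N$ structure. Let $\ov{\mathcal M}$ be a projective compactification of $\mathcal M_k$ whose boundary is the support of an effective Cartier divisor. Choose a projective compactification $S''$ of $S'$ such that the classifying map extends to $S''\to\ov{\mathcal M}$. Replacing $S''$ by the normalized closure of $S'$ in the product of its $\Gamma$-translates, we may assume that $S''$ is normal and that $\Gamma$ acts on it.

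The preimage in $S''$ of the boundary of $\ov{\mathcal M}$ has pure codimension one. Any of its components would define a divisorial valuation at which the generic fiber does not have potentially good reduction. So this preimage is empty, and $A_{S'}$ extends to a polarized abelian scheme $A''\to S''$. The action of $\Gamma$ extends to $A''$, because $S''$ is normal. By \eqref{eq:poincare} and Remark~\ref{rem:nef}, the pull-back of $2L$ extends to a nef $\Gamma$-linearized line bundle on $A''$. A multiple of it descends to a nef line bundle on $A''/\Gamma$, which is a projective compactification of $A$. This proves \eqref{it:ext}.
\end{proof}

\begin{cor}\label{cor:universal}
Let $L$ be a symmetric, rigidified and relatively ample line bundle on the universal abelian scheme over $\mathcal A_{g,N}$, with $g\geq1$. Then $\widetilde L$ is nef, and it is strongly nef if and only if $g=1$. The same holds in the arithmetic setting, for the model of $\mathcal A_{g,N}$ over $\Q(\zeta_N)$.
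\end{cor}
\begin{proof}
Nefness was recalled above. For $g=1$ the base has an affine model, so $\widetilde L$ is strongly nef. For $g\ge2$, the minimal compactification satisfies the hypothesis of Theorem~\ref{thm:small}. Along a boundary divisor of a toroidal compactification, the universal family has semistable reduction with positive toric rank. Hence $L$ has no nef extension.

In the arithmetic setting, a nef hermitian $\Q$-line bundle on a projective model is nef on the generic fiber. After base change to $\ov\Q$ it would give a nef extension of $L$ in the geometric sense, which we have just excluded.
\end{proof}

\begin{cor}\label{cor:number}
There exist a smooth projective threefold $A$ over a number field and a nef adelic line bundle $\widetilde L$ on $A$ such that no adelic line bundle with the same underlying line bundle is strongly nef.
\end{cor}
\begin{proof}
Fix a prime $p$ and apply Lemma~\ref{lem:curve} to $\ov\Q\subseteq\CC_p$. The resulting family $A\to S$ is defined over a number field, and so is the line bundle $L=(\id,\lambda)^*\mathcal P$ given by its principal polarization $\lambda$. The adelic line bundle $\widetilde L$ is nef. Suppose that $L$ underlies a strongly nef adelic line bundle. Then a multiple of $L$ extends to a line bundle on a projective model of $A$ over $\Z$ that is nef on every fiber. After base change to the valuation ring of $\CC_p$, this defines a semipositive model metric on $L$, contradicting Theorem~\ref{thm:nonlocal}.
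\end{proof}

\end{document}
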